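# Bell-inequality test for spatial mode entanglement of a Bose gas at finite temperature

Claude

*Autonomous unpublished manuscript*

**Abstract.** A single massive boson spread over two regions is entangled across them, and a particle reservoir makes this visible in a Bell test. We extend the test to a gas of any number of bosons, at any temperature and with any interactions. Each run uses one copy of the gas and a separable reference, and no run is discarded. At fixed atom number, any first-order coherence between the regions violates the CHSH inequality with beamsplitters and atom counters. An unfragmented condensate of fraction $f$ gives a CHSH value of at least $2+(2\sqrt2-2)f$ in the large-system limit, which is the best possible bound in terms of $f$. If the condensate number is self-averaging, the value tends to Tsirelson's bound $2\sqrt2$, however small $f$ is. For the ideal gas we also prove a converse. When the regions are well separated and the atoms between them are counted, the optimal CHSH value jumps from $2$ to $2\sqrt2$ at the critical temperature.

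## I. Introduction

The ideal Bose gas in a box is the usual first example of a phase transition driven by quantum statistics alone. Below a critical temperature $T_c$, a finite fraction of the atoms gathers in one orbital and distant parts of the box become coherent. We will see that the same transition decides the outcome of a Bell test.

Since the atoms are indistinguishable, the natural subsystems are regions of space. Entanglement between regions has been established for condensates [1] and linked to off-diagonal long-range order [2]. Heaney and Anders [3] proposed to confirm such entanglement by a Bell test on a single massive boson, with a condensate reservoir as a reference. Their test is post-selected, so it acts as an entanglement witness. With balanced beamsplitters it fails once the admixture of an orthogonal state exceeds about $0.15$. They also pointed to $N$ bosons, and to entanglement as an indicator of condensation, as the next steps.

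Other work has removed the post-selection for particular states. Paterek *et al.* [4] showed that a separable reference suffices, and that a large one gives the maximal violation for a single particle. For two pure condensates meeting at beamsplitters, Mullin and Laloë [5] found the CHSH value $1+\sqrt2$ for two atoms and about $2.32$ for many. A spin version reaches $2\sqrt2$ when one party holds a single atom [6]. Related tests treat pairs of number-restricted states [7], split spin-squeezed condensates [8] and ladders of independent single photons, which approach $2\sqrt2$ [9].

Less is known for a gas in thermal equilibrium. Canonical ensembles are generically entangled at all finite temperatures [10, 11], and distillable states are nonlocal when enough copies are measured jointly [12]. Neither fact gives a violation for one copy of a thermal gas, or says how large it can be.

In this paper we answer both questions. We first show that beamsplitters and counters turn any first-order coherence into a violation, and give the value $2.566$ for a large thermal condensate. We then construct measurements that reach $2\sqrt2$, assuming only standard properties of condensation and nothing about the Hamiltonian. Finally, we show that for the ideal gas the violation between separated regions disappears above $T_c$. To our knowledge, this is the first proof that condensation at positive temperature implies maximal Bell nonlocality between regions of space.

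## II. Entanglement between spatial modes of a gas

Divide the container into a region $A$ for Alice, a region $B$ for Bob and a middle region $M$, which may be empty. Fock space factorises accordingly, and the atom number is $\hat N=\hat N_A+\hat N_B+\hat N_M$. The superselection rule requires the state $\rho$ to commute with $\hat N$. We write $\hat a$ and $\hat b$ for the annihilation operators of normalised modes supported in $A$ and $B$.

Let $\lambda_1\ge\lambda_2\ge\dots$ be the eigenvalues of the one-body density matrix. Its leading eigenfunction $\phi$ is the condensate orbital, with annihilation operator $\hat a_0$ and occupation $\hat n_0=\hat a_0^\dagger\hat a_0$. Following Penrose and Onsager [13], we call a sequence of $N$-atom states *condensed* if

$$
f=\liminf_{N\to\infty}\lambda_1/N>0,\qquad \lambda_2/N\to0. \tag{1}
$$

The second condition excludes fragmentation. For such sequences we always take regions whose weights $p_A=\int_A|\phi|^2$ and $p_B=\int_B|\phi|^2$ are at least some fixed $p_0>0$.

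The probability that the condensate is present is

$$
P=\lim_{\epsilon\downarrow0}\ \liminf_{N\to\infty}\ \Pr(\hat n_0\ge\epsilon N). \tag{2}
$$

Since $\lambda_1\le\epsilon N+N\Pr(\hat n_0\ge\epsilon N)$, we have $P\ge f$. If $\hat n_0$ is self-averaging, meaning that $\hat n_0/N\to f$ in probability, then $P=1$.

For a condensed gas we choose $\hat a$ and $\hat b$ to be the normalised restrictions of $\phi$ to $A$ and $B$. The operator $\hat d_A=\hat a/\sqrt{p_A}-\hat a_0$ then belongs to the function $\phi 1_A/p_A-\phi$. This function is orthogonal to $\phi$ and has squared norm $1/p_A-1$. Hence

$$
\langle\hat d_A^\dagger\hat d_A\rangle\le\lambda_2/p_0,\qquad [\hat d_A,\hat d_A^\dagger]\le1/p_0, \tag{3}
$$

and likewise for $\hat d_B$. Both parties therefore see the same condensate amplitude, up to an error $o(\sqrt N)$.

## III. Bell inequality for a gas of massive particles

Each party chooses one of two measurements with outcomes $\pm1$. Under local realism, the correlations $E_{jk}$ obey the Clauser-Horne-Shimony-Holt (CHSH) inequality [14]

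$$
C=E_{11}+E_{12}+E_{21}-E_{22}\le2, \tag{4}
$$

whereas quantum theory allows up to $2\sqrt2$ [15].

If $M$ is not empty, its atoms are counted and the total is announced before the settings are chosen, as in an event-ready test [16]. The measurements may depend on this count, and every run is kept. A local model obeys Eq. (4) for each value of the count, and therefore on average.

Every measurement must conserve the local number of atoms. To make nontrivial measurements possible, each party holds one mode of the Poissonian reservoir used in [3],

$$
\rho_R=\int_0^{2\pi}\frac{d\vartheta}{2\pi}\,|re^{i\vartheta}\rangle\langle re^{i\vartheta}|\otimes|re^{i\vartheta}\rangle\langle re^{i\vartheta}| . \tag{5}
$$

This state respects the superselection rule, is separable and is independent of the gas. It cannot by itself produce a violation.

We write $C_{\max}$ for the supremum of $C$ over $r$ and over local measurements that conserve the number of gas plus reservoir atoms. All measurements are treated as ideal.

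## IV. Setups and results

### A. Beamsplitters and counters

Alice mixes mode $\hat a$ with her reservoir at a beamsplitter of small reflectivity, counts all the gas atoms in $A$ and reports the parity. Bob does the same in $B$ and multiplies his result by $(-1)^{N-N_M}$. As $r\to\infty$ with the reflected amplitude fixed, each beamsplitter acts as a displacement. This is the displaced-parity measurement of Banaszek and Wódkiewicz [17], applied here to the parity of a whole region.

Put $\hat X_a=\hat a+\hat a^\dagger$ and $\hat X_b=\hat b+\hat b^\dagger$. Alice's observable with setting $s$ is

$$
e^{is\hat X_a/2}(-1)^{\hat N_A}e^{-is\hat X_a/2}=e^{is\hat X_a}(-1)^{\hat N_A},
$$

and Bob's has the same form with setting $t$. When the gas has exactly $N$ atoms the parities multiply to $+1$, so

$$
E(s,t)=\langle e^{i(s\hat X_a+t\hat X_b)}\rangle=\langle\cos(s\hat X_a+t\hat X_b)\rangle. \tag{6}
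$$

The reservoir phase $\vartheta$ rotates both quadratures equally. It drops out, as does the sine, because $\rho$ commutes with $\hat N$.

**Result 1.** *For every state of exactly $N$ bosons and any modes $\hat a,\hat b$, this test gives, as $r\to\infty$,*

$$
C\ge2+\frac47\,\frac{|\langle\hat a^\dagger\hat b\rangle|^2}{N^2+N+1}. \tag{7}
$$

*Proof.* For real $x$ and $y$,

$$
\begin{aligned}
1+\cos x+\cos y-\cos(x+y)&=2+\sin x\sin y-(1-\cos x)(1-\cos y)\\
&\ge2+xy-\tfrac7{24}(x^4+y^4).
\end{aligned}
$$

Here we used $|\sin x\sin y-xy|\le(x^4+y^4)/6$ and $(1-\cos x)(1-\cos y)\le(x^4+y^4)/8$.

Choose the phase of $\hat b$ so that $g=\langle\hat a^\dagger\hat b\rangle\ge0$. Then $\langle\hat X_a\hat X_b\rangle=2g$. The reduced state of each mode is diagonal in number, and $\langle n|\hat X^4|n\rangle=6n^2+6n+3$. Hence $\langle\hat X_a^4+\hat X_b^4\rangle\le6W$, where $W=N^2+N+1$.

Let both parties use the settings $0$ and $s$. Since $\hat X_a$ and $\hat X_b$ commute, Eq. (6) gives $C\ge2+2gs^2-\frac74Ws^4$. Now take $s^2=4g/(7W)$. ∎

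For $N=1$, a state is entangled exactly when $\langle\hat a^\dagger\hat b\rangle\neq0$ for some pair of modes, since otherwise the particle is merely in one region or another. Every entangled single-particle state therefore passes the test. For the mixture of $(|01\rangle\pm|10\rangle)/\sqrt2$ with weights $p$ and $1-p$ studied in [3], we obtain $C\ge2+(2p-1)^2/21$.

For general $N$, consider spinless bosons in a connected container with bounded external and pair potentials. By the Feynman-Kac formula, the canonical Gibbs state has a strictly positive kernel. Thus $\langle\hat a^\dagger\hat b\rangle>0$ for positive mode functions, and *every such state is Bell nonlocal at every finite temperature*.

Macroscopic coherence makes the violation independent of size. Take a Gibbs state in a periodic cube of side $L$, with a fraction $f$ of the atoms in the constant orbital. Let $\hat a,\hat b$ be uniform on the two halves. The one-body kernel obeys $0\le\gamma(\mathbf x)\le N/L^3$ and $\int\gamma=fN$, and

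$$
\langle\hat a^\dagger\hat b\rangle=\frac2L\int_{[-L/2,L/2]^3}|x_1|\,\gamma(\mathbf x)\,d^3x\ \ge\ \frac{Nf^2}{2}.
$$

The minimum is attained when $\gamma$ fills the slab $|x_1|\le fL/2$. Equation (7) then gives $C\ge2+f^4/7-o(1)$, even if the condensate is fragmented. A positive $f$ has recently been reported for the dilute hard-sphere gas at positive temperature in the thermodynamic limit [18].

For an ordinary condensate the same apparatus does much better.

**Result 2.** *For a condensed gas with self-averaging $\hat n_0$, and any real $x$, there are settings for which*

$$
C\to3J_0(x)-J_0(3x). \tag{8}
$$

*At $x=0.92$ this exceeds $2.566$, independently of $f$.*

*Proof.* Use the settings $s/(2\sqrt{fNp_A})$ and $t/(2\sqrt{fNp_B})$. The operators $\hat X_a$, $\hat X_b$ and $\hat X_0=\hat a_0+\hat a_0^\dagger$ commute. By Eq. (3), both $\hat X_a/\sqrt{p_A}-\hat X_0$ and $\hat X_b/\sqrt{p_B}-\hat X_0$ have mean square $o(N)$. Equation (6) therefore becomes

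$$
E=\Big\langle\cos\frac{(s+t)\hat X_0}{2\sqrt{fN}}\Big\rangle+o(1).
$$

Now $\langle n|e^{iy\hat X_0}|n\rangle=e^{-y^2/2}L_n(y^2)$, and the Laguerre polynomials satisfy $L_n(z^2/4n)\to J_0(z)$ locally uniformly. Since $\hat n_0/(fN)\to1$ in probability, $E\to J_0(s+t)$.

The choices $s_1=0$, $s_2=2x$, $t_1=-x$ and $t_2=x$ give Eq. (8). The power series of $J_0$ gives $J_0(0.92)>0.7993$ and $J_0(2.76)<-0.1683$. ∎

### B. Reaching the quantum limit

The regions of a condensed gas are correlated in two complementary ways. Their atom numbers have a sharp sum, and their phases have a sharp difference. We now encode both correlations in one pair of qubits, allowing the total number to fluctuate.

Let $\rho$ commute with $\hat N$, and put $\sigma=\langle|\hat N-N|\rangle$ for some integer $N$. Let $\alpha,\beta$ be distributed according to the Husimi function $\langle\alpha,\beta|\rho_{ab}|\alpha,\beta\rangle/\pi^2$ of the two modes. For any $\nu,R>0$, define

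$$
q=\Pr(|\beta|^2\ge R),\qquad
\delta^2=\frac4R\Big[\langle(\nu\hat a-\hat b)^\dagger(\nu\hat a-\hat b)\rangle+\nu^2+1\Big]. \tag{9}
$$

Thus $q$ is the probability that Bob's mode is well occupied, and $\delta$ bounds the spread of the relative phase when it is.

**Result 3.** *For every such state,*

$$
C_{\max}\ge2+(2\sqrt2-2)\,q-\sqrt2\,\delta^2-6\,(\sigma\delta)^{2/3}. \tag{10}
$$

The proof uses a pseudospin construction of the kind introduced in [19], with number states grouped into blocks as in [20]. We combine it with the coherent-state phase operator [21], which lets us estimate the correlations of an arbitrary mixed state.

*Proof.* We first construct the observables, and restore the superselection rule at the end.

*Phases.* The map $(V\psi)(\alpha)=\langle\alpha|\psi\rangle$ embeds mode $\hat a$ isometrically in $L^2(\mathbb C,d^2\alpha/\pi)$. It carries $\hat a^\dagger\hat a$ to $i\partial/\partial(\arg\alpha)$. On the enlarged space $\hat N_A$ is still integer valued, and multiplication by $\alpha/|\alpha|$ is a *unitary* $U_A$ that lowers $\hat N_A$ by one. Define $U_B$ in the same way.

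An observable $O$ with $O^2=1$ on the enlarged space gives a physical measurement $(1\pm V^\dagger OV)/2$ with the same statistics. Expectations of functions of $\alpha,\beta$ are Husimi averages.

Write $U_AU_B^\dagger=e^{i\Delta}$, and let $\chi$ be the indicator of $|\beta|^2\ge R$. Both commute with $\hat N$. The bracket in Eq. (9) is the Husimi average of $|\nu\alpha-\beta|^2$. We also have $|e^{i\Delta}-1|\le2|\nu\alpha-\beta|/|\beta|$. So, for every integer $m\ge1$,

$$
\langle\chi(1-\cos m\Delta)\rangle\le\frac{m^2}2\langle\chi|e^{i\Delta}-1|^2\rangle\le\frac{m^2\delta^2}2. \tag{11}
$$

*Qubits.* Let $F(n)=(-1)^{\lfloor n/m\rfloor}$, and choose an offset $\ell\in\{0,\dots,2m-1\}$. Define

$$
\begin{aligned}
Z_A&=F(\hat N_A-\ell), & Y_A&=U_A^m\Pi_A+\Pi_AU_A^{\dagger m},\\
Z_B&=F(N-\hat N_M-\hat N_B-\ell), & Y_B&=U_B^{\dagger m}\Pi_B+\Pi_BU_B^{m},
\end{aligned}
$$

where $\Pi_{A,B}=(1-Z_{A,B})/2$. Because $F(n+m)=-F(n)$, each party's $Y$ and $Z$ square to one and anticommute. They all commute with $\chi$.

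Alice measures $Z_A$ or $Y_A$. Bob measures $(1-\chi)Z_B+\chi(Z_B\pm Y_B)/\sqrt2$. This gives

$$
C=\big\langle2(1-\chi)Z_AZ_B+\sqrt2\,\chi\,(Z_AZ_B+Y_AY_B)\big\rangle. \tag{12}
$$

*Correlations.* Average over $\ell$. The averages of $Z_A$ and $Z_B$ vanish. The average of $Z_AZ_B$ is a function $\Lambda$ of $\hat N-N$. Since $F$ changes sign once every $m$ steps,

$$
0\le1-\Lambda\le2|\hat N-N|/m.
$$

The average of $\Pi_A\Pi_B$ is $(1+\Lambda)/4$.

Two of the four terms in $Y_AY_B$ change $\hat N$ by $\pm2m$, so they contribute nothing to Eq. (12). The other two are $e^{im\Delta}\Pi_A\Pi_B$ and its adjoint. The average of Eq. (12) is therefore

$$
\Big\langle2(1-\chi)\Lambda+\sqrt2\,\chi\Lambda+\sqrt2\,\chi\,\frac{1+\Lambda}2\cos m\Delta\Big\rangle.
$$

Replacing $\Lambda$ by $1$ changes this by at most $(3/\sqrt2)\langle1-\Lambda\rangle\le3\sqrt2\,\sigma/m$. By Eq. (11), some offset achieves

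$$
C\ge2+(2\sqrt2-2)q-\sqrt2\Big(\frac{m^2\delta^2}2+\frac{3\sigma}m\Big). \tag{13}
$$

Take $m=\lfloor x\rfloor+1$ with $x=(3\sigma/\delta^2)^{1/3}$. Then $m\ge x$ and $m^2\le2x^2+2$, so the bracket is at most $\delta^2+2(3\sigma\delta)^{2/3}$. Since $2\sqrt2\cdot3^{2/3}<6$, this gives the value in Eq. (10).

*Superselection rule.* Embed the two reservoir modes in the same way, with phase unitaries $U_A'$ and $U_B'$. Replace $U_A$ by $U_AU_A'^\dagger$ and $U_B$ by $U_BU_B'^\dagger$. Every observable now conserves the local number of gas plus reservoir atoms.

The calculation is unchanged, except that $\Delta$ becomes $\Delta-\Delta'$, where $\Delta'$ is the relative Husimi phase of the reservoirs. For the state (5), $e^{i\Delta'}\to1$ in probability as $r\to\infty$. Hence Eq. (10) holds for the supremum. ∎

We can now state the main result.

**Result 4.** *Every condensed gas satisfies*

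$$
\liminf_{N\to\infty}C_{\max}\ \ge\ 2+(2\sqrt2-2)P\ \ge\ 2+(2\sqrt2-2)f. \tag{14}
$$

*In particular, $C_{\max}\to2\sqrt2$ if $\hat n_0$ is self-averaging. No larger bound in terms of $f$ or $P$ alone is possible.*

*Proof.* Here $\sigma=0$. Fix $\epsilon>0$, and take $\nu^2=p_B/p_A$ and $R=\epsilon p_BN/4$. Then $\nu\hat a-\hat b=\sqrt{p_B}(\hat d_A-\hat d_B)$, so Eq. (3) gives

$$
\delta^2=O\big((\lambda_2+1)/N\big)\to0. \tag{15}
$$

To estimate $q$, let $\alpha_0$ be the Husimi amplitude of the condensate orbital, sampled jointly with $\beta$. Given $\hat n_0=n$, the variable $|\alpha_0|^2$ has mean and variance $n+1$. By Eq. (3), $\beta/\sqrt{p_B}-\alpha_0$ has mean square at most $(\lambda_2+1)/p_0$.

The inequality $|\beta|^2\ge R$ holds whenever $|\alpha_0|\ge\frac34\sqrt{\epsilon N}$ and $|\beta/\sqrt{p_B}-\alpha_0|\le\frac14\sqrt{\epsilon N}$. Chebyshev's inequality therefore gives

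$$
q\ge\Pr(\hat n_0\ge\epsilon N)-O\big((\lambda_2+1)/N\big). \tag{16}
$$

Insert Eqs. (15) and (16) in Eq. (10). Letting $N\to\infty$ and then $\epsilon\to0$ proves Eq. (14).

For optimality, take a pure condensate with probability $f$. With probability $1-f$, place the atoms in distinct orbitals that are orthogonal to $\phi$ and each supported in $A$ or in $B$. This sequence is condensed and has $P=f$. Its second component is separable, so $C_{\max}\le2\sqrt2f+2(1-f)$. ∎

The hypotheses are known to hold for interacting gases. For a repulsive trapped gas in the Gross-Pitaevskii limit, the ground state has $\lambda_1/N\to1$ [22]. Results 2 and 4 then give $2.566$ and $2\sqrt2$.

For the canonical Gibbs state of such a gas in a harmonic trap below $T_c$, the one-body density matrix divided by $N$ converges in operator norm to $f$ times the projector on the Gross-Pitaevskii orbital, with $f=1-(T/T_c)^3$ [23]. Thus Eq. (14) applies throughout the condensed phase.

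### C. Across the transition

Result 1 shows that a finite gas is nonlocal at any temperature. The transition appears when the regions are moved apart and the system is made large.

Consider the canonical ideal gas in a periodic cube of side $L$, with $N/L^3\to\bar n>0$. Let $A$ and $B$ each have volume at least $p_0L^3$, and let $w$ be the distance between them. With $\lambda_T$ the thermal wavelength, $T_c$ is defined by $\bar n\lambda_T^3=\zeta(3/2)$. Below, $c$ denotes constants independent of $L$ and $w$.

**Result 5.** *At fixed $T$ and for large $L$,*

$$
\begin{aligned}
C_{\max}&\ge2\sqrt2-c/L &&\text{if }T<T_c,\\
C_{\max}&\le2+c\,L^9e^{-\kappa w} &&\text{if }T>T_c,
\end{aligned} \tag{17}
$$

*where $\kappa>0$ depends only on $\lambda_T$ and $\bar n$. Hence, if $w/\ln L\to\infty$, the limit of $C_{\max}$ is $2\sqrt2$ below $T_c$ and $2$ above it.*

*Proof below $T_c$.* The ground orbital has zero energy. The occupations of the excited orbitals are therefore independent geometric variables at zero chemical potential, conditioned on their sum being at most $N$.

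Before conditioning, each has mean $O(L^2)$. Their sum has mean $(1-f)N+o(N)$, where $f=1-(T/T_c)^{3/2}$, and variance $O(L^4)$. By Chebyshev's inequality, the conditioning event has probability $1-O(L^{-2})$. It follows that $\lambda_2=O(L^2)$, that $\hat n_0$ is self-averaging, and that $\Pr(\hat n_0<fN/2)=O(L^{-2})$.

Equations (15) and (16) give $\delta^2=O(1/L)$ and $1-q=O(1/L)$. The claim follows from Eq. (10). ∎

*Proof above $T_c$.* We show that, given the count in $M$, the state of $A$ and $B$ is close to a separable one.

Let $K=e^{-h/k_BT}$, where $h$ is the one-particle Hamiltonian. For $s>0$,

$$
K^s(\mathbf x,\mathbf x')=\frac1{(\lambda_T^2s)^{3/2}}\sum_{\mathbf v\in L\mathbb Z^3}e^{-\pi|\mathbf x-\mathbf x'+\mathbf v|^2/(\lambda_T^2s)}. \tag{18}
$$

Let $\Gamma(K)$ act as $K^{\otimes n}$ on $n$ bosons, and let $\mathcal Z_n$ be its trace on that sector.

*Step 1: partition functions.* The difference $\mathcal Z_n^2-\mathcal Z_{n-1}\mathcal Z_{n+1}$ is the Schur function $s_{(n,n)}$ of the eigenvalues of $K$, so it is nonnegative. The ratios $y_n=\mathcal Z_n/\mathcal Z_{n+1}$ are therefore nondecreasing.

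Apply Newton's identity $n\mathcal Z_n=\sum_{j=1}^n\operatorname{tr}(K^j)\mathcal Z_{n-j}$ at $n=N+J$, and keep the first $J$ terms. With Eq. (18), this gives

$$
N+J\ge(L/\lambda_T)^3\sum_{j=1}^Jj^{-3/2}y_N^j.
$$

Since $\bar n\lambda_T^3<\zeta(3/2)$, we can fix $0<y<1$ and $J$ with $\sum_{j\le J}j^{-3/2}y^j>\bar n\lambda_T^3$. Then $y_N\le y$ for large $L$, and so

$$
\mathcal Z_{N-j}/\mathcal Z_N\le y^j\qquad(0\le j\le N). \tag{19}
$$

*Step 2: decay of the kernel.* Put $\kappa=\sqrt{\pi\ln(1/y)}/\lambda_T$. For any $d\ge0$,

$$
\frac{\pi d^2}{2\lambda_T^2s}+\frac s2\ln\frac1y\ge\kappa d.
$$

Apply this to half of each exponent in Eq. (18). The other halves sum to $2^{3/2}K^{2s}(\mathbf x,\mathbf x')$, which is bounded for $s\ge1/2$. Thus

$$
0\le K^s(\mathbf x,\mathbf x')\le c\,y^{-s/2}e^{-\kappa\operatorname{dist}(\mathbf x,\mathbf x')}\qquad(s\ge1/2). \tag{20}
$$

*Step 3: coherence between local numbers.* Let $\tau_{n,k}\ge0$ be the block of $\Gamma(K)$ with $n$ atoms in $M$ and $k$ in $D=A\cup B$, traced over $M$. The state of $D$ for the count $n$, weighted by its probability, is $\omega_n=\tau_{n,N-n}/\mathcal Z_N$.

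Write $1_A,1_B,1_D,1_M$ for the one-particle projectors. A Gaussian integral over coherent states of $M$ gives the standard formula

$$
\operatorname{tr}_M\big[z^{\hat N_M}\Gamma(K)\big]=\frac{\Gamma(K_z)}{\det(1-z1_MK1_M)}, \tag{21}
$$

where

$$
K_z=\sum_{j\ge0}z^jK_j,\qquad K_j=1_DK(1_MK)^j1_D.
$$

The integral converges for $\xi K$ with $0<\xi<1$ and $|z|\le1$. Each block is homogeneous in $\xi$, so Eq. (21) holds block by block as a power series in $z$.

Let $S_k$ be the symmetriser on $k$ particles. On the $k$-boson sector,

$$
[\hat N_A,K_z^{\otimes k}]=k\,S_k\big([1_A,K_z]\otimes S_{k-1}K_z^{\otimes(k-1)}S_{k-1}\big)S_k.
$$

Dividing by the determinant and comparing powers of $z$, we find

$$
[\hat N_A,\tau_{n,k}]=k\sum_{j=0}^nS_k\big([1_A,K_j]\otimes\tau_{n-j,k-1}\big)S_k.
$$

Take trace norms, set $k=N-n$ and sum over $n$. For fixed $j$, the traces of $\tau_{n-j,N-n-1}$ add up to $\mathcal Z_{N-1-j}$. Also $[1_A,K_j]=1_AK_j1_B-1_BK_j1_A$, with $K_j$ self-adjoint. Equation (19) then yields

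$$
\sum_n\|[\hat N_A,\omega_n]\|_1\le2N\sum_{j\ge0}y^{j+1}\|1_AK_j1_B\|_1. \tag{22}
$$

Write the last operator as an integral of rank-one operators,

$$
1_AK_j1_B=\int d^3x\ 1_AK^{1/2}|\mathbf x\rangle\langle\mathbf x|K^{1/2}(1_MK)^j1_B.
$$

All kernels are nonnegative, so the kernel of $K^{1/2}(1_MK)^j$ is at most that of $K^{j+1/2}$. Moreover, $\operatorname{dist}(\mathbf x,A)+\operatorname{dist}(\mathbf x,B)\ge w$. By Eq. (20), the integrand has trace norm at most $cL^3y^{-(j+1)/2}e^{-\kappa w}$. Integrating over $\mathbf x$ and summing over $j$ bounds Eq. (22) by $cL^9e^{-\kappa w}$.

*Step 4: separability.* Let $\bar\omega_n$ be the average of $e^{i\theta\hat N_A}\omega_ne^{-i\theta\hat N_A}$ over $\theta\in[-\pi,\pi]$. Then

$$
\sum_n\|\omega_n-\bar\omega_n\|_1\le\frac\pi2\sum_n\|[\hat N_A,\omega_n]\|_1\le cL^9e^{-\kappa w}. \tag{23}
$$

Up to normalisation, the grand canonical operator $\Gamma(\xi K)$ is a Gaussian mixture of coherent states, each a product over $A$, $B$ and $M$. We obtain $\bar\omega_n$ from it by projecting each region onto a definite atom number, tracing out $M$ and summing over $N_A$. Hence $\bar\omega_n$ is separable, and it remains so when the reservoirs are added.

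The states $\bar\omega_n$ therefore obey Eq. (4) for all measurements. Since the CHSH operator has norm at most $2\sqrt2$, Eq. (23) proves the upper bound. The limit is exactly $2$ because constant outcomes attain that value. ∎

Equation (23) is a statement about the state itself. Above $T_c$ it therefore limits the violation of every Bell inequality with bounded coefficients, and not only CHSH.

## V. Discussion and conclusions

A Bell test with a shared reference must show that the reference is not the source of the violation. Here the reservoir is separable, so the entanglement detected belongs to the gas. Every state and measurement used respects the superselection rule.

The reservoir can also be dispensed with. In the last step of Result 3, take as the reference the two restricted condensate modes of a second, independently prepared gas with $P=1$. Equations (11), (15) and (16) show that its relative phase also tends to zero. Two independent thermal condensates therefore reach $2\sqrt2$ with no other shared phase, although the violation must then be attributed to the pair. The decrease with $N$ found in [7] is thus a feature of those measurements, as was observed for single photons in [9].

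The maximal violation does not require an exactly known atom number. By Eq. (10), it needs only $q\to1$, $\delta\to0$ and $\sigma\delta\to0$. For the ideal gas below $T_c$, our estimates are uniform over atom numbers $N+o(N)$ and give $\delta=O(N^{-1/6})$. A mixture of these canonical states with $\sigma=o(N^{1/6})$ therefore still reaches $2\sqrt2$.

For a pure condensate split in half, even a small fixed fraction of the atoms may be lost. Suppose each is lost independently with probability $\varepsilon<1$ before the measurement. Centring on the mean surviving number gives $\sigma\le\sqrt{N\varepsilon(1-\varepsilon)}+1$. Taking $\nu=1$ and $R$ just below $(1-\varepsilon)N/2$ gives $q\to1$ and $\delta^2=8/R$. Equation (10) then yields

$$
\liminf_{N\to\infty}C_{\max}\ge2\sqrt2-16\,\varepsilon^{1/3}.
$$

The condition $\sigma\delta\to0$ cannot be weakened to boundedness. A Poissonian condensate has $q\to1$ and $\sigma\delta=O(1)$, yet it is separable.

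The two setups have different practical limits. The beamsplitter test uses standard elements, but a single uncounted atom reverses its correlations. The measurements of Result 3 tolerate some loss, but they require number-dependent transfer of atoms, for which we have not given an implementation. Our converse is proved only for the ideal gas, and we have not treated $T=T_c$.

We have shown that the Bell nonlocality of one delocalised boson extends to a whole gas in thermal equilibrium. Any coherence at fixed atom number gives a strict violation, and a self-averaging condensate gives the largest violation that quantum theory allows. For the ideal gas, the optimal CHSH value between separated regions is an order parameter for Bose-Einstein condensation.

## References

[1] C. Simon, Phys. Rev. A **66**, 052323 (2002).

[2] L. Heaney, J. Anders, D. Kaszlikowski and V. Vedral, Phys. Rev. A **76**, 053605 (2007).

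[3] L. Heaney and J. Anders, Phys. Rev. A **80**, 032104 (2009); arXiv:0810.2882.

[4] T. Paterek, P. Kurzyński, D. K. L. Oi and D. Kaszlikowski, New J. Phys. **13**, 043027 (2011).

[5] W. J. Mullin and F. Laloë, Phys. Rev. A **78**, 061605(R) (2008); F. Laloë and W. J. Mullin, arXiv:0812.1592.

[6] F. Laloë and W. J. Mullin, Phys. Rev. Lett. **99**, 150401 (2007).

[7] L. Heaney, S.-W. Lee and D. Jaksch, Phys. Rev. A **82**, 042116 (2010).

[8] E. Oudot, J.-D. Bancal, P. Sekatski and N. Sangouard, *Bipartite nonlocality with a many-body system*, arXiv:1810.05636.

[9] D. J. Brod and E. F. Galvão, *Linear-optical nonlocality without postselection*, arXiv:2611.19570.

[10] S. J. Garratt and M. McGinley, *Entanglement and private information in many-body thermal states*, arXiv:2502.13218.

[11] A.-R. Negari, L. A. Lessa and S. Sahu, *Symmetry enforces entanglement at high temperatures*, arXiv:2508.20166.

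[12] *All Distillable States are Multi-Copy Bell Nonlocal*, arXiv:2612.24527; *Distillability Implies Many-Copy Bell Nonlocality*, arXiv:2612.26335.

[13] O. Penrose and L. Onsager, Phys. Rev. **104**, 576 (1956).

[14] J. F. Clauser, M. A. Horne, A. Shimony and R. A. Holt, Phys. Rev. Lett. **23**, 880 (1969).

[15] B. S. Cirel'son, Lett. Math. Phys. **4**, 93 (1980).

[16] M. Żukowski, A. Zeilinger, M. A. Horne and A. K. Ekert, Phys. Rev. Lett. **71**, 4287 (1993).

[17] K. Banaszek and K. Wódkiewicz, Phys. Rev. Lett. **82**, 2009 (1999).

[18] OpenAI, *Bose–Einstein condensation at positive temperature in the dilute hard-sphere gas*, preprint, github.com/openai/math (2026).

[19] N. Gisin and A. Peres, Phys. Lett. A **162**, 15 (1992); Z.-B. Chen, J.-W. Pan, G. Hou and Y.-D. Zhang, Phys. Rev. Lett. **88**, 040406 (2002).

[20] J.-Å. Larsson, Phys. Rev. A **67**, 022108 (2003). For modular variables, see also A. Ketterer, A. Keller, T. Coudreau and P. Milman, arXiv:1401.2323.

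[21] H. Paul, Fortschr. Phys. **22**, 657 (1974).

[22] E. H. Lieb and R. Seiringer, Phys. Rev. Lett. **88**, 170409 (2002).

[23] A. Deuchert, R. Seiringer and J. Yngvason, Commun. Math. Phys. **368**, 723 (2019).
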